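\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs,theorem}

\title{Categoricity for locally presentable\\ and accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\proof}{\noindent{\sc Proof:}\ }
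\def\endproof{\hfill$\Box$\par\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
Shelah's eventual categoricity conjecture can be stated for any accessible
category, with presentability in place of cardinality. We prove it, in ZFC,
for all locally presentable categories. We also show that it is false for
accessible categories in general, and that a large accessible category can
omit arbitrarily large sizes.
\end{abstract}

Over a fixed field, a large vector space is determined up to isomorphism by
its cardinality. A large abelian group is not. Morley \cite{Morley} showed
that for countable first-order theories there is nothing in between: a theory
with just one model in some uncountable cardinality has just one in each.
Shelah's eventual categoricity conjecture predicts the same behaviour, from
some cardinal on, for abstract elementary classes.

Once operations of infinite arity are allowed, cardinality is the wrong
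measure. For instance, the functor $X\mapsto X^\omega$ exhibits $\Set$ as an
infinitary variety in which a proper class of cardinalities never occur. Beke
and Rosick\'y \cite{BR} use instead a measure which depends only on the
category. An object has {\em size} $\mu$ if $\mu^+$ is the least regular
cardinal $\sigma$ for which it is $\sigma$-presentable. A category is
{\em categorical in $\mu$} if, up to isomorphism, it has exactly one object of
size $\mu$. Two questions now make sense for any accessible category.
\begin{enumerate}[(A)]
\item If it is categorical in arbitrarily large cardinals, must it be
categorical in all sufficiently large cardinals?
\item If it is large, must it have objects of all sufficiently large sizes?
(In the language of \cite{BR}: must it be {\em LS-accessible}?)
\end{enumerate}
These questions go back to \cite{BR}, and were pursued in \cite{LRV,LRV2}; see
also the survey \cite{Vasey-survey}. In \cite{LRV} the version of (A) with
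cardinality in place of size was refuted, but the examples do not decide (A)
itself. We shall prove two things.

\paragraph{The conjecture holds for locally presentable categories.}

Let $\K$ be locally $\kappa$-presentable, and let $\theta\ge\kappa$ bound the
number of morphisms in a skeleton of its $\kappa$-presentable objects. If $\K$
is categorical in one cardinal $\lambda\ge\beth_\omega(\theta)$, then it is
categorical in every $\mu\ge\beth_\omega(\theta)$, and the objects of these
sizes are the copowers of a single $\kappa$-presentable object
(Theorem~\ref{thm:main}).

In the finitary case first-order methods are available, and the categorical
quasivarieties were described by Givant \cite{Givant} and Palyutin
\cite{Palyutin}. The conjecture was proved for universal classes by Vasey
\cite{Vasey-universal}, and for abstract elementary classes, assuming large
cardinals, by Shelah and Vasey \cite{SV}. All these classes are closed under
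unions of chains, which fails as soon as there are infinitary operations. The
closest work known to us is a preprint of Esp\'\i ndola \cite{Espindola},
which announces the conjecture for accessible categories with directed
colimits under the singular cardinal hypothesis. We do not use it. Our class
of categories is smaller, but we need no hypothesis beyond ZFC.

\paragraph{The conjecture fails for accessible categories.}

In general the answer to both (A) and (B) is no, again in ZFC
(Theorem~\ref{thm:counter}). The examples are categories of graphs and
embeddings, with amalgamation and joint embedding. They are not closed under
unions of countable chains, and so have no bearing on Shelah's original
conjecture.

\paragraph{The method: two decompositions of one colimit.}

Lack and Rosick\'y \cite{LR} base their treatment of Lawvere theories on the
following principle. A suitable class $\Phi$ of weights lets one write every
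weight, and so every colimit, as a $\Phi$-flat colimit of $\Phi$-colimits. For
the classes that we need, which are given by cardinality bounds, this goes
back to \cite{GU}; the general form is due to \cite{KS}. Like
\cite{LR}, we decompose the {\em weight}, and treat $\Phi$
as a variable.

Categoricity forces a weighted colimit $W*D$ to become a free algebra once
enough free generators are added. It then has two decompositions, one coming
from $W$ and the other from a basis, and these must agree at many stages.
Different choices of $W$ turn this agreement into structural facts about
$\K$. A tree shows that split subobjects are closed under colimits of chains,
which substitutes for the missing closure under unions. The weight for a wide
pushout shows that enough copies of any proper split extension make a free
extension.

\subsection*{Outline of paper}

Section~\ref{sect:review} recalls what we need about presentability and
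purity, and Section~\ref{sect:compare} compares decompositions. The
categoricity hypothesis enters in Section~\ref{sect:split}. In
Section~\ref{sect:filtration} we filter a large object by pure subobjects, and
in Section~\ref{sect:term} we turn the filtration into a coproduct. The two
main theorems are in Sections~\ref{sect:main} and~\ref{sect:counter}; the
latter can be read on its own.

\section{Review of presentability and purity}\label{sect:review}

Our general reference is \cite{AR}. Until Section~\ref{sect:counter}, $\K$ is
a locally $\kappa$-presentable category, $\C$ is a skeleton of its
$\kappa$-presentable objects, and $\theta\ge\kappa$ is at least the number of
morphisms of $\C$. We put
$$\rho=2^\theta,\qquad
h=\beth_\omega(\theta)=\sup\{\theta,2^\theta,2^{2^\theta},\ldots\}.$$
The letter $\nu$ always denotes a cardinal with $\nu\ge\theta$. We call an
object {\em $\nu$-small} if it is $\nu^+$-presentable, and {\em bounded} if it
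is $\nu$-small for some $\nu<h$. The $\nu$-small objects are closed under
retracts, and under colimits of diagrams with at most $\nu$ morphisms.

We identify $\K$ with the category of functors $\C\op\to\Set$ preserving
$\kappa$-small limits. Thus an {\em element} of $X$ is a map $C\to X$ with
$C\in\C$, subobjects are certain subfunctors, and $\kappa$-directed colimits
are pointwise. We write $\|X\|$ for the number of elements of $X$.

For a diagram $D:\A\to\K$ and a weight $W:\A\op\to\Set$, the weighted colimit
$W*D$ is the colimit of $D$ taken over the category of elements of $W$. A map
$W*D\to Y$ therefore consists of maps $r_s:Da\to Y$, for $a\in\A$ and
$s\in Wa$, compatible with restriction. The functor $-*D$ is cocontinuous, and
sends $\A(-,a)$ to $Da$.

If $\A$ has at most $\nu$ morphisms, then $W$ is the $\nu^+$-directed union of
its subfunctors with at most $\nu$ elements. Hence $W*D$ is a $\nu^+$-directed
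colimit of colimits of diagrams with at most $\nu$ morphisms. This is the
decomposition of \cite{LR}, with $\Phi$ the class of $\nu^+$-small weights.

\begin{lemma}\label{lem:count}
\begin{enumerate}[(i)]
\item If $\|X\|\le\nu$ then $X$ is $\nu$-small. The converse holds if
$\nu^\theta=\nu$.
\item If $X$ is $\nu$-small, there are at most $\|Y\|^\nu$ maps $X\to Y$.
\item There are at most $2^\nu$ isomorphism classes of $\nu$-small objects,
and at most $2^\nu$ maps between any two such objects.
\end{enumerate}
\end{lemma}

\proof
Every $X$ is the colimit of the inclusion $\C\to\K$ weighted by $X$ itself.
This gives the first half of (i). If $\nu^\theta=\nu$, close any $\nu$
elements of $X$ under restriction and under the gluing of $\kappa$-small
compatible families; the result is a subobject with at most $\nu$ elements. So
$X$ is the $\nu^+$-directed union of such subobjects, and if $\nu$-small it is
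one of them.

Decomposing the weight $X$ shows that a $\nu$-small $X$ is a retract of the
colimit of a diagram in $\C$ with at most $\nu$ morphisms. This gives (ii).
There are at most $2^\nu$ such diagrams, and by (i) a $\nu$-small object has
at most $2^\nu$ elements. This gives (iii).
\endproof

A map $f:A\to B$ is {\em pure} (that is, $\theta^+$-pure) if, whenever $fa=bu$
with $u:P\to Q$ a map between $\theta$-small objects, $a$ factorizes through
$u$. We say that a map {\em splits} if it has a retraction. Clearly a pure map
between $\theta$-small objects splits. The following facts are in
\cite[Section~2.D]{AR}.

\begin{proposition}\label{prop:pure}
Pure maps are monomorphisms and are closed under composition. If $gf$ is pure
then so is $f$. In the category of arrows of $\K$, the pure maps are closed
under $\theta^+$-directed colimits, and are precisely the $\theta^+$-directed
colimits of split monomorphisms.
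\end{proposition}

We also need a standard L\"owenheim--Skolem property.

\begin{lemma}\label{lem:LS}
Let $D:\A\to\K$ be a diagram, where $\A$ has at most $\theta$ morphisms. The
subdiagrams $D'$ for which each $D'a$ is a $\rho$-small pure subobject of $Da$
form a $\rho^+$-directed set with union $D$.
\end{lemma}

\proof
Since $\rho^\theta=\rho$, it is enough to put any $\rho$ elements of $D$ into
such a $D'$. Starting from these elements, build increasing chains
$(D_\xi a)_{\xi<\theta^+}$ of subobjects of the $Da$, each with at most $\rho$
elements. In passing from $\xi$ to $\xi+1$, add all images of elements under
the maps of $D$. Also, for each $u:P\to Q$ between $\theta$-small objects and
each $P\to D_\xi a$ which extends along $u$ to a map $Q\to Da$, add the image
of one such extension. By Lemma~\ref{lem:count} this adds at most $\rho$
elements. The unions of the chains form the required $D'$.
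\endproof

\section{Comparing decompositions}\label{sect:compare}

A {\em $\nu$-scale} is a $\nu^+$-directed poset in which every non-empty
well-ordered chain of cardinality at most $\nu$ has a supremum. We shall use
two kinds: the ordinal $\nu^+$, and the poset $P_\nu\Lambda$ of subsets of
cardinality at most $\nu$ of a set $\Lambda$. A {\em $\nu$-decomposition} of
$X$ is a diagram $(X_i)$ of $\nu$-small objects, indexed by a $\nu$-scale,
which sends these suprema to colimits and has colimit $X$.

The next lemma is the usual back-and-forth argument for filtrations. We give
the proof because our transition maps need not be monomorphisms.

\begin{lemma}\label{lem:compare}
Let $(X_i)$ and $(Y_i)$ be $\nu$-decompositions of $X$ and $Y$ over the same
scale $I$, and let $\phi:X\to Y$ be invertible. For any $i_0\in I$ and any
limit ordinal $\delta<\nu^+$, there is a chain $(i_\xi)_{\xi<\delta}$, with
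supremum $i$, such that $\phi$ lifts to an isomorphism $X_i\to Y_i$. If
$I=\nu^+$, the chain may be taken strictly increasing.
\end{lemma}

\proof
At limit stages take suprema. Given $i_\xi$, choose $i_{\xi+1}\ge i_\xi$
(strictly greater if $I=\nu^+$) and liftings
$$f_\xi:X_{i_\xi}\to Y_{i_{\xi+1}},\qquad g_\xi:Y_{i_\xi}\to X_{i_{\xi+1}}$$
of $\phi$ and $\phi^{-1}$. For each $\zeta<\xi$ we require, with transition
maps suppressed, that $f_\xi$ extend $f_\zeta$, that $g_\xi$ extend $g_\zeta$,
and that $g_\xi f_\zeta$ and $f_\xi g_\zeta$ be transition maps. These are at
most $\nu$ equations between maps with $\nu$-small domain, and they hold after
passing to $X$ or $Y$. So they hold if $i_{\xi+1}$ is large enough. The
$f_\xi$ and $g_\xi$ now induce mutually inverse maps between
$X_i=\colim_\xi X_{i_\xi}$ and $Y_i=\colim_\xi Y_{i_\xi}$.
\endproof

Fix an object $G\in\C$, and write $FI$ for the copower $I\cdot G$. The $FI$
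are the free algebras of the single-sorted theory whose $I$-ary operations are
the maps $G\to FI$. If $X$ is $\nu$-small, then $S\mapsto X+FS$ is a
$\nu$-decomposition of $X+F\Lambda$ over $P_\nu\Lambda$. The map
$X+FS\to X+F\Lambda$ splits if $S$ is non-empty, or if there is a map
$G\to X$.

\begin{definition}
A map $A\to B$ is {\em stably free} if there are sets $I$ and $J$ and an
isomorphism $B+FI\cong A+FJ$ under $A$.
\end{definition}

\begin{lemma}\label{lem:sf}
\begin{enumerate}[(i)]
\item Any pushout of a stably free map is stably free.
\item A stably free map $A\to B$ splits, provided that there is a map
$G\to A$.
\item If $A\to B+_AB'$ is stably free, then so is $A\to B$.
\item If $A\to B$ is stably free, and $A$ and $B$ are $\nu$-small, then
$B+F\nu\cong A+F\nu$ under $A$.
\end{enumerate}
\end{lemma}

\proof
Parts (i) and (ii) are immediate. Part (iii) is the Eilenberg swindle. Write
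$\sqcup$ for the coproduct in $A/\K$, and $EJ$ for $A+FJ$. By hypothesis
$B\sqcup Z\cong EJ$ for some $Z$ and $J$. Thus $E(J\times\omega)$ is a
coproduct of countably many copies of $B$ and countably many of $Z$, and so
$B\sqcup E(J\times\omega)\cong E(J\times\omega)$.

For (iv), add further generators to obtain $B+F\Lambda\cong A+F\Lambda$ with
$|\Lambda|\ge\nu$. By Lemma~\ref{lem:compare} this lifts to an isomorphism
$B+FS\cong A+FS$ with $|S|=\nu$. The lifting is a map under $A$, since
$A+FS\to A+F\Lambda$ is a monomorphism.
\endproof

\section{Categoricity and split monomorphisms}\label{sect:split}

From now until Theorem~\ref{thm:main} we make two assumptions.

\begin{assumption}
$\K$ is categorical in some cardinal $\lambda\ge h$.
\end{assumption}

\begin{assumption}
$M$ is an object which is not bounded, and $G\in\C$ has two distinct maps to
$M$.
\end{assumption}

For any unbounded $M$ there is such a $G$, since otherwise
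$\|M\|\le\theta$. Call an object $X$ {\em admissible} if there exist maps
$G\to X\to M$. Every pure subobject of $M$ is admissible, as one sees by
testing purity against $0\to G$.

\begin{proposition}\label{prop:absorb}
Let $X$ be a $\nu$-small object with a map to $M$. Then $X+F\nu$ has size
$\nu$. If moreover $\nu<h$, then $X+F\nu\cong F\nu$.
\end{proposition}

\proof
Certainly $X+F\nu$ is $\nu$-small. For regular $\sigma\le\nu$, it is the
$\sigma$-directed colimit of the $X+FS$ with $|S|<\sigma$. If it were
$\sigma$-presentable, some $X+FS\to X+F\nu$ would be an epimorphism. But by
Assumption~B there are distinct maps $X+F\nu\to M$ which agree on $X+FS$.

If $\nu<h$, we conclude that $X+F\lambda$ and $F\lambda$ both have size
$\lambda$. They are therefore isomorphic, and Lemma~\ref{lem:sf}(iv) applies
to $0\to X$.
\endproof

We now apply this to a colimit whose weight is a tree. The construction is
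related to the construction principle of Eklof and Mekler \cite{EM}, and to
the tree modules of \cite{Saroch}.

\begin{proposition}\label{prop:tree}
Let $B$ be bounded and admissible, and let $\delta<h$ be a limit ordinal. Let
$(A_i)_{i<\delta}$ be a chain of admissible objects with colimit $A$, and let
$f_i:A_i\to B$ be a cocone of split monomorphisms. Then the induced map
$f:A\to B$ is stably free, and so splits.
\end{proposition}

\proof
Choose $\nu<h$ such that $B$ is $\nu$-small and $\nu^{|\delta|}=\nu$, and put
$\sigma=\nu^+$. The $A_i$ are retracts of $B$, and so are $\nu$-small. Let
$D:\delta+1\to\K$ be the given chain followed by $D\delta=B$, and put
$f_\delta=1_B$.

For $\alpha\le\sigma$ define a weight $W_\alpha:(\delta+1)\op\to\Set$ by
$$W_\alpha(i)=\{s:i\to\alpha\mid
\text{the image of $s$ has an upper bound in $\alpha$}\},$$
with restriction of functions as the action. If $\alpha$ is a limit ordinal
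then $W_\alpha$ is the union of the earlier $W_\beta$, and if $\alpha<\sigma$
then $W_\alpha$ has at most $\nu$ elements. So the objects
$X_\alpha=W_\alpha*D$, for $\alpha<\sigma$, form a $\nu$-decomposition of
$X=W_\sigma*D$.

The object $X$ is $\sigma$-small, and it maps to $B$ by means of the $f_i$.
Proposition~\ref{prop:absorb} gives $X+F\sigma\cong F\sigma$. Apply
Lemma~\ref{lem:compare} to the decompositions $(X_\alpha+F\alpha)$ and
$(F\alpha)$. We obtain a strictly increasing $\eta:\delta\to\sigma$, with
supremum $\alpha$, for which the map $X_\alpha+F\alpha\to X+F\sigma$ is
isomorphic to $F\alpha\to F\sigma$. In particular, $X_\alpha\to X$ is stably
free.

The function $\eta$ is not in $W_\alpha(\delta)$, but all its proper
restrictions lie in $W_\alpha$. These restrictions give a map of weights
$V\to W_\alpha$, where $V$ is the colimit of the representables at the
$i<\delta$. Since $V*D=A$, we get a map $j:A\to X_\alpha$. Let $W'$ be the
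weight obtained from $W_\sigma$ by deleting the single element $\eta$. It
contains $W_\alpha$, and $W_\sigma$ is the pushout, over $V$, of $W'$ and the
representable at $\delta$. Hence
$$X\cong B+_A(W'*D)\cong(B+_AX_\alpha)+_{X_\alpha}(W'*D).$$
By Lemma~\ref{lem:sf}(iii), the map $X_\alpha\to B+_AX_\alpha$ is stably free.
This map is the pushout of $f$ along $j$. If $j$ has a retraction $r$, then a
further pushout along $r$ gives back $f$, and we are done.

To construct $r$, choose retractions $p_k:B\to A_k$ of the $f_k$; no
compatibility between them is needed. Write $e_k:A_k\to A$ for the
coprojections. For $s\in W_\alpha(i)$, let $k$ be the greatest ordinal
$k\le i$ with $s|k=\eta|k$. Then $k<\delta$, since $s\ne\eta$, and we put
$$r_s=e_kp_kf_i:Di\to A.$$
For $l\le i$, the restriction of $r_s$ to $Dl$ is $e_kp_kf_l$. If $l\ge k$
this is $r_{s|l}$ by definition. If $l<k$, both it and $r_{s|l}$ are equal to
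$e_l$. So the $r_s$ define a map $r:X_\alpha\to A$, and $rj=1$ because
$r_{\eta|i}=e_i$.
\endproof

\begin{corollary}\label{cor:directed}
Let $B$ be bounded and admissible, and let $(A_i)_{i\in I}$ be a directed
diagram of admissible objects, with $|I|<h$. For any cocone of split
monomorphisms $A_i\to B$, the induced map $\colim_iA_i\to B$ splits.
\end{corollary}

\proof
Use induction on $|I|$. A finite $I$ has a greatest element. An infinite $I$
is the union of a chain, of length $|I|$, of directed subsets of smaller
cardinality \cite[Lemma~1.6]{AR}, and the proposition applies to the colimits
over these subsets.
\endproof

This allows us to use the decomposition for a second class of weights, the
finite ones, even though $\K$ need not be locally finitely presentable.

\begin{proposition}\label{prop:pure-split}
A pure map $f:A\to B$ between bounded admissible objects splits, and is stably
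free.
\end{proposition}

\proof
It suffices to show that $f$ splits, for then Proposition~\ref{prop:tree}
applies to the constant chain at $A$. Let $A$ and $B$ be $\nu$-small, with
$\nu<h$. The map $f+F\nu$ is pure, since like $f$ it is a $\theta^+$-directed
colimit of split monomorphisms. If it splits then so does $f$, because
$A\to A+F\nu$ splits. By Proposition~\ref{prop:absorb} we may therefore suppose
that $A=B=F\nu$.

Let $S\subseteq\nu$ be finite and non-empty. The restriction $FS\to B$ of $f$
is pure, and factorizes through $FT$ for some non-empty $T\subseteq\nu$ with
$|T|\le\theta$. Now $FS\to FT$ is a pure map between $\theta$-small objects, so
it splits; and $FT\to B$ splits too. Thus each $FS\to B$ splits. As $A$ is the
directed colimit of the $FS$, Corollary~\ref{cor:directed} shows that $f$
splits.
\endproof

\section{Filtrations by pure subobjects}\label{sect:filtration}

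So far we have dealt with bounded objects. We now pass to $M$ itself, whose
size may lie on either side of $\lambda$.

\begin{proposition}\label{prop:chain}
If $\delta$ is any limit ordinal, and $(A_i)_{i<\delta}$ is a chain of pure
subobjects of $M$, then $\colim_iA_i\to M$ is pure.
\end{proposition}

\proof
We may suppose that $\delta$ is regular. If $\delta>\theta$, use
Proposition~\ref{prop:pure}. Otherwise, apply Lemma~\ref{lem:LS} to the diagram
consisting of the $A_i$ and $M$. In each of the resulting subdiagrams, the
$A'_i$ and $M'$ are $\rho$-small pure subobjects of $M$. So each $A'_i\to M'$
splits by Proposition~\ref{prop:pure-split}, and $\colim_iA'_i\to M'$ splits by
Proposition~\ref{prop:tree}. The map $\colim_iA_i\to M$ is the
$\rho^+$-directed colimit of these split monomorphisms.
\endproof

\begin{proposition}\label{prop:step}
Let $A$ be a pure subobject of $M$, and $c$ an element of $M$. There is a pure
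subobject $A'$ of $M$, containing $A$ and $c$, for which $A\to A'$ is a pushout
of a split monomorphism between $\rho$-small admissible objects.
\end{proposition}

\proof
Consider the pairs $s=(A_s,M_s)$ of $\rho$-small pure subobjects of $M$ with
$A_s\subseteq A\cap M_s$ and $c\in M_s$. By Lemma~\ref{lem:LS} they form a
$\rho^+$-directed set with union $(A,M)$. By Proposition~\ref{prop:chain} they
are closed under colimits of chains of length less than $\rho^+$. Each
$A_s\to M_s$ splits, by Proposition~\ref{prop:pure-split}. Put
$$Q_s=A+_{A_s}M_s,$$
so that $M=\colim_sQ_s$. If there is an $s$ such that $Q_s\to Q_t$ splits for
all $t\ge s$, then $Q_s\to M$ is pure, and we may take $A'=Q_s$.

Suppose that there is no such $s$, and put $\sigma=\rho^+$. Taking colimits at
limit stages, we can build a chain of pairs
$(A_\alpha,M_\alpha)_{\alpha<\sigma}$ for which no $Q_\alpha\to Q_{\alpha+1}$
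splits. Let $(A_*,M_*)$ be its union, and let $Q_*=A+_{A_*}M_*$. Both $A_*$ and
$M_*$ are $\sigma$-small pure subobjects of $M$. By
Proposition~\ref{prop:pure-split} and Lemma~\ref{lem:sf}(iv), there is an
isomorphism
$$M_*+F\sigma\cong A_*+F\sigma$$
under $A_*$. By Lemma~\ref{lem:compare} it lifts, for some $\alpha>0$, to an
isomorphism
$$M_\alpha+F\alpha\cong A_\alpha+F\alpha.$$
The pure map $A_\alpha\to A_*$ splits, so $A_\alpha+F\alpha\to A_*+F\sigma$ is
a monomorphism. It follows that the lifting is a map under $A_\alpha$.

Push out the two isomorphisms along $A_*\to A$ and $A_\alpha\to A$
respectively. This identifies the map $Q_\alpha+F\alpha\to Q_*+F\sigma$ with
$A+F\alpha\to A+F\sigma$, which splits. Since $Q_\alpha\to Q_\alpha+F\alpha$
also splits, so does $Q_\alpha\to Q_*+F\sigma$. But this last map factorizes
through $Q_\alpha\to Q_{\alpha+1}$, which is a contradiction.
\endproof

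Start from a $\rho$-small pure subobject of $M$, and add the elements of $M$
one at a time, using Proposition~\ref{prop:step} at successor stages and
Proposition~\ref{prop:chain} at limits. This gives:

\begin{corollary}\label{cor:filtration}
There is a chain $(A_\alpha)_{\alpha\le\gamma}$ of pure subobjects of $M$,
given by colimits at limit ordinals, such that $A_0$ is $\rho$-small,
$A_\gamma=M$, and each $A_\alpha\to A_{\alpha+1}$ is a pushout of a split
monomorphism between $\rho$-small admissible objects.
\end{corollary}

\section{The term condition}\label{sect:term}

There are few possibilities for the split monomorphisms in
Corollary~\ref{cor:filtration}, but there may be very many ways of attaching
them. We shall show that the attaching maps do not matter. The tool is the
{\em term condition} of commutator theory, whose link with the number of
models is familiar in the finitary case \cite{BM}. We write $[p,z]:P+Z\to Y$
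for the map with components $p$ and $z$.

\begin{proposition}\label{prop:term}
Let $t:H\to P+Z$ be a map with $H$, $P$, and $Z$ bounded. Let $Y$ be any
admissible object, with maps $p,p':P\to Y$ and $z,z':Z\to Y$. If
$[p,z]t=[p,z']t$, then $[p',z]t=[p',z']t$.
\end{proposition}

\proof
Let $H$, $P$, and $Z$ be $\nu$-small, with $\nu<h$, and put
$\sigma=(2^\nu)^+$. Let $X$ be the universal object equipped with a map
$G\to X$, and with maps $p_i:P\to X$ and $z_i,z'_i:Z\to X$ for $i<\sigma$, such
that the equation
$$R(i,j):\qquad [p_i,z_j]t=[p_i,z'_j]t$$
holds whenever $i<j$. It is a coequalizer of two maps between coproducts of
$\sigma$ many $\nu$-small objects, and so is $\sigma$-small.

For each pair $i<j$ there is a map $m_{ij}:X\to Y$ which sends $p_j$ to $p'$
and every other $p_k$ to $p$, and which sends $z'_i$ to $z'$ and all the
remaining $z_l$ and $z'_l$ to $z$. To see this, consider a defining equation
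$R(k,l)$, where $k<l$. If $l\ne i$ it holds trivially in $Y$. If $l=i$ then
$k\ne j$, and it holds by hypothesis. Since $m_{ij}$ carries $R(j,i)$ to the
desired conclusion, it is enough to find one pair $i<j$ for which $R(j,i)$
holds in $X$.

The $m_{ij}$ show that $X$ is admissible. By Proposition~\ref{prop:absorb}
there is then a split monomorphism $X\to X+F\sigma\cong F\sigma$. Let
$w_i:P+Z+Z\to F\sigma$ be its composite with $[p_i,z_i,z'_i]$. We can write
$w_i=(Fe_i)v_i$, where $e_i:\nu\to\sigma$ is injective and
$v_i:P+Z+Z\to F\nu$.

As $(2^\nu)^\nu<\sigma$, the $\Delta$-system lemma
\cite[Theorem~II.1.6]{Kunen} provides $\sigma$ indices for which the images of
the $e_i$ meet pairwise in one fixed set $N$. There are at most $2^\nu$
possibilities for $e_i^{-1}|N$, and by Lemma~\ref{lem:count} at most $2^\nu$
for $v_i$. Choose $i<j$ among these indices for which both agree. Then there
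is a permutation $\pi$ of $\sigma$ with $\pi e_i=e_j$ and $\pi e_j=e_i$. The
automorphism $F\pi$ interchanges $w_i$ and $w_j$, and so turns $R(i,j)$ into
$R(j,i)$. Thus $R(j,i)$ holds in $F\sigma$, and hence in $X$.
\endproof

\begin{corollary}\label{cor:constant}
Let $P\to Q$ be a split monomorphism between bounded admissible objects, and
let $Y$ be admissible. The pushouts of $P\to Q$ along any two maps
$p,p':P\to Y$ are isomorphic under $Y$.
\end{corollary}

\proof
By Proposition~\ref{prop:pure-split} and Lemma~\ref{lem:sf}(iv), we have
$Q+Z\cong P+Z$ under $P$, where $Z=F\nu$ and $\nu<h$. Since $Q$ is a retract
of $Q+Z$, it is obtained by splitting an idempotent on $P+Z$ in $P/\K$. Let
$t:Z\to P+Z$ be the second component of this idempotent.

Write $z:Z\to Y+Z$ for the coprojection, and regard maps into $Y$ as maps into
the admissible object $Y+Z$. For any $q:P\to Y$, the pushout of $P\to Q$ along
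$q$ is obtained by splitting the idempotent $e_q$ on $Y+Z$ which fixes $Y$ and
satisfies $e_qz=[q,z]t$. Put $z'=e_pz$. Then for any $q$ we have
$$e_pe_qz=e_p[q,z]t=[q,z']t.$$
Taking $q=p$ gives $[p,z]t=[p,z']t$. By Proposition~\ref{prop:term} it follows
that $[p',z]t=[p',z']t$, and this says that $e_{p'}=e_pe_{p'}$. By symmetry
$e_p=e_{p'}e_p$. If $e_p=sr$ and $e_{p'}=s'r'$ are the two splittings, then
$rs'$ and $r's$ are mutually inverse maps under $Y$.
\endproof

\section{Locally presentable categories}\label{sect:main}

By a {\em cell} we mean a non-invertible split monomorphism $G\to C$ with $C$
a $\rho$-small object. We write $C^{(I)}$ for the coproduct of $I$ copies of
$C$ in $G/\K$. Up to now categoricity has been used only through
Proposition~\ref{prop:absorb}. The next lemma is its one other use.

\begin{lemma}\label{lem:cell}
If $u:G\to C$ is a cell, then $C^{(\rho)}\cong G+F\rho$ under $G$.
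\end{lemma}

\proof
Let $r$ be a retraction of $u$. Then $1$ and $ur$ are distinct endomorphisms of
$C$ under $G$. So $C^{(S)}\to C^{(\lambda)}$ is not an epimorphism for any
proper subset $S$ of $\lambda$. As in Proposition~\ref{prop:absorb}, it follows
that $C^{(\lambda)}$ has size $\lambda$, and therefore
$C^{(\lambda)}\cong F\lambda$.

Apply Lemma~\ref{lem:compare} twice, over the scale $P_\rho\lambda$. We obtain
non-empty sets $S\subseteq T$ with $|T\setminus S|=\rho$, and liftings
$C^{(S)}\cong FS$ and $C^{(T)}\cong FT$. These are compatible, since
$FT\to F\lambda$ is a monomorphism. Hence
$$C^{(S)}+_GC^{(\rho)}\cong C^{(T)}\cong C^{(S)}+F\rho$$
under $C^{(S)}$. Now push out along a retraction of $G\to C^{(S)}$.
\endproof

\begin{proposition}\label{prop:free}
$M\cong F\mu$ for some cardinal $\mu\ge h$.
\end{proposition}

\proof
Take the chain of Corollary~\ref{cor:filtration}, and fix a map $G\to A_0$.
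Suppose that $A_\alpha\to A_{\alpha+1}$ is a pushout of the split monomorphism
$P\to Q$. There is a map $q:P\to G$, namely $P\to P+F\rho\cong F\rho\to G$. By
Corollary~\ref{cor:constant} we may replace the attaching map $P\to A_\alpha$
by the composite of $q$ with $G\to A_0\to A_\alpha$. Thus
$A_{\alpha+1}\cong A_\alpha+_GC_\alpha$ under $A_\alpha$, where $G\to C_\alpha$
is the pushout of $P\to Q$ along $q$. This is either invertible or a cell.

It follows that $M$ is the coproduct, in $G/\K$, of $A_0$ and a family of
cells. Let $\mu$ be the cardinality of the family. Since $M$ is not bounded,
$\mu\ge h$.

Sort the cells by isomorphism type under $G$; by Lemma~\ref{lem:count} there
are at most $2^\rho$ types. The types occurring fewer than $\rho$ times account
for at most $2^\rho$ cells. Let $M'$ be the coproduct under $G$ of $A_0$ and
these cells; it is $2^\rho$-small, and maps to $M$. The remaining $\mu$ cells
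can be divided into blocks, each made up of $\rho$ cells of a single type. By
Lemma~\ref{lem:cell}, $M\cong M'+F\mu$. Finally
$M'+F(2^\rho)\cong F(2^\rho)$ by Proposition~\ref{prop:absorb}, and so
$M\cong F\mu$.
\endproof

We can now discharge Assumptions~A and~B.

\begin{theorem}\label{thm:main}
Let $\K$ be a locally $\kappa$-presentable category, and let $\theta\ge\kappa$
be at least the number of morphisms in a skeleton of its $\kappa$-presentable
objects. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\K$ is categorical in some $\lambda\ge\beth_\omega(\theta)$;
\item $\K$ is categorical in every $\mu\ge\beth_\omega(\theta)$;
\item there is a $\kappa$-presentable $G$ such that, for every
$\mu\ge\beth_\omega(\theta)$, the objects of size $\mu$ are precisely those
isomorphic to $\mu\cdot G$.
\end{enumerate}
\end{theorem}

\proof
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and choose
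$G\in\C$ with two distinct maps to the object of size $\lambda$. Let
$\mu\ge h$. By Proposition~\ref{prop:absorb}, $\mu\cdot G$ has size $\mu$.

Now let $M$ be any object of size $\mu$. It is not bounded, so some $G'\in\C$
has two distinct maps to it. Apply Propositions~\ref{prop:free}
and~\ref{prop:absorb} to $M$ and $G'$. They show that $M\cong\mu\cdot G'$, and
that $\lambda\cdot G'$ has size $\lambda$. Thus
$\lambda\cdot G'\cong\lambda\cdot G$. Lemma~\ref{lem:compare}, over the scale
$P_\theta\lambda$, now gives $\theta\cdot G'\cong\theta\cdot G$. Taking the
coproduct of $\mu$ copies of each side, we conclude that $M\cong\mu\cdot G$.
\endproof

\begin{remark}
The theorem applies to the algebras for any accessible monad on a locally
presentable category. It also applies to the underlying ordinary category of
models of any $\Phi$-theory in the sense of \cite{LR}, when $\Phi$ is a small
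set of weights and the base of enrichment is locally presentable. Whatever
sorts, arities, and limits were used in the theory, condition (iii) says that
its large models are the free algebras of a single-sorted theory over $\Set$.
We have not tried to make the bound $\beth_\omega(\theta)$ optimal.
\end{remark}

\section{Accessible categories}\label{sect:counter}

The proof above used colimits at every step. We now show that the conclusion
fails for accessible categories in general.

Graphs will be simple and undirected, and the morphisms between them will be
embeddings as induced subgraphs. Call a graph {\em saturated} if, for any
disjoint countable sets $A$ and $B$ of vertices, some vertex outside $A\cup B$
is adjacent to all of $A$ and to none of $B$. Let $\R$ be the category of
saturated graphs, and $\E$ the category of graphs which are either saturated or
edgeless.

By adding witnesses in $\omega_1$ steps one obtains two standard facts, for any
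infinite $\lambda$ with $\lambda^{\aleph_0}=\lambda$. Every graph with at most
$\lambda$ vertices embeds in a saturated graph with exactly $\lambda$ vertices.
Every set of at most $\lambda$ vertices of a saturated graph lies in a
saturated subgraph with at most $\lambda$ vertices.

An $\aleph_1$-directed union of saturated graphs is saturated. In a directed
diagram in $\E$, either all the graphs are edgeless, or they are saturated from
some point on. So $\R$ and $\E$ have $\aleph_1$-directed colimits, given by
unions. It follows that in either category a graph with at most $\mu$ vertices,
for $\mu$ infinite, is $\mu^+$-presentable. By the second fact above, both
categories are $(2^{\aleph_0})^+$-accessible. By the first, both are large, and
inherit amalgamation and joint embedding from the category of all graphs.

The main point is that in these categories size cannot be smaller than
cardinality.

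\begin{lemma}\label{lem:size}
In $\R$ and in $\E$, a graph $X$ with $\mu>2^{\aleph_1}$ vertices has size
$\mu$.
\end{lemma}

\proof
It suffices to show that $X$ is not $\sigma$-presentable for any regular
$\sigma$ with $2^{\aleph_1}<\sigma\le\mu$. Fix a set $V$ of $\aleph_1$
vertices. There is a set $S=\{s_\xi\mid\xi<\sigma\}$ of distinct vertices, all
with the same neighbours in $V$.

We claim that if $X$ is saturated, then so is every induced subgraph containing
$X\setminus S$. Given disjoint countable sets $A$ and $B$, choose $v\in V$
outside $A\cup B$. Add $v$ to $B$ if it is adjacent to the members of $S$, and
to $A$ otherwise. A witness in $X$ for the enlarged pair cannot lie in $S$.
This proves the claim. If instead $X$ is edgeless, then of course so is every
subgraph.

In either case the subgraphs $X\setminus\{s_\zeta\mid\zeta\ge\xi\}$, for
$\xi<\sigma$, belong to the category. They form a $\sigma$-directed chain with
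colimit $X$, and the identity of $X$ factorizes through none of them.
\endproof

It remains to find cardinalities in which there are no saturated graphs. This
is a classical diagonal argument.

\begin{lemma}\label{lem:gap}
If $\lambda$ is an uncountable strong limit cardinal of cofinality $\omega$,
then no saturated graph has exactly $\lambda$ vertices.
\end{lemma}

\proof
Write the vertex set as $\bigcup_{n<\omega}X_n$, with $|X_n|<\lambda$. Since
$2^{|X_n|}<\lambda$, we can choose distinct vertices
$x_0,y_0,x_1,y_1,\ldots$ such that $x_n$ and $y_n$ have the same neighbours in
$X_n$. A vertex adjacent to every $x_n$ and to no $y_n$ can lie in no $X_n$.
\endproof

\begin{theorem}\label{thm:counter}
Let $\lambda$ be any uncountable strong limit cardinal of cofinality $\omega$.
\begin{enumerate}[(i)]
\item The large accessible category $\R$ has no object of size $\lambda$.
\item The accessible category $\E$ is categorical in $\lambda$, but not in
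$2^\lambda$.
\end{enumerate}
Since there are arbitrarily large such $\lambda$, questions (A) and (B) both
have negative answers.
\end{theorem}

\proof
We have $\lambda>2^{\aleph_1}$. Graphs with at most $2^{\aleph_1}$ vertices are
$(2^{\aleph_1})^+$-presentable, so by Lemma~\ref{lem:size} the objects of size
$\lambda$ are exactly those with $\lambda$ vertices. By Lemma~\ref{lem:gap}
there are none in $\R$, while in $\E$ there is only the edgeless one. On the
other hand $(2^\lambda)^{\aleph_0}=2^\lambda$, so $\E$ contains both a
saturated graph and an edgeless graph with $2^\lambda$ vertices. These are not
isomorphic, and both have size $2^\lambda$.
\endproof

\end{document}
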